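\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,array}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Lim}{\mathcal{L}}
\newcommand{\HC}{H^2_{\mathbb C}}
\newcommand{\dg}{^\circ}

\title[The range of Deraux's family]{The whole Deraux family uniformizes the figure eight knot complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deraux constructed twist-parabolic representations $\rho_t$, $|t|\le\pi/9$, of the figure eight knot group into $PU(2,1)$, and proved that they give spherical CR uniformizations of the knot complement for $t$ in an unspecified neighborhood of $0$. We prove this on the entire interval, endpoints included. The family continues analytically beyond $\pi/9$, and we show that it meets non-discrete groups before $\frac{13}{12}\cdot\frac{\pi}{9}$.
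\end{abstract}

\maketitle

\section{Introduction}

A spherical CR uniformization of a 3-manifold identifies it with $\Gamma\backslash\Omega$, where $\Gamma\subset PU(2,1)$ is discrete and $\Omega\subset S^3=\partial_\infty\HC$ is its domain of discontinuity. The first hyperbolic examples are due to Schwartz, see~\cite{S}. Unlike complete hyperbolic structures of finite volume, these structures can have moduli, and one would like to know how far they can be deformed.

Let $M$ be the figure eight knot complement. Deraux and Falbel~\cite{DF} uniformized $M$ with unipotent boundary holonomy. Deraux~\cite{D} placed their representation in an explicit family $\rho_t$, whose boundary holonomy is generated by a parabolic element with eigenvalues $e^{it},e^{it},e^{-2it}$. His parametrization covers $|t|\le\pi/9$. He proved that $\rho_t$ uniformizes $M$ for small $t$, and raised the problem of finding an explicit range, if possible the optimal one.

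To our knowledge no explicit range has been found since. The general stability theorems~\cite{S,W,GW} are not effective. Acosta~\cite{A1} obtains structures on Dehn fillings of $M$ from nearby representations. The effective results of Parker--Wang--Xie~\cite{PWX}, Ma--Xie~\cite{MX}, Parker--Will~\cite{PW} and Acosta~\cite{A2} concern other families.

The family $\rho_t$ extends analytically to $|t|<\frac13\arccos\frac18$, see section~\ref{sec:family}. We prove the following two statements.

\begin{thm}\label{thm:main}
There is a $\delta>\pi/9$ such that, for all $|t|<\delta$, $\rho_t$ is the holonomy of a spherical CR uniformization of $M$, and its image is isomorphic to the $(3,3,4)$ triangle group.
\end{thm}

\begin{thm}\label{thm:fail}
The image of $\rho_t$ is non-discrete for all but countably many $t$ in a neighborhood of $13\pi/108$.
\end{thm}

The largest admissible $\delta$ therefore satisfies
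$$0.3490\ldots=\frac{\pi}{9}<\delta_{\max}<\frac{13\pi}{108}=0.3781\ldots$$
We do not determine $\delta_{\max}$ exactly. We expect, but do not prove, that it is the value $t\approx0.3778$ at which the element used in section~\ref{sec:fail} becomes parabolic.

The proof in~\cite{D} requires the combinatorics of the Ford domain to stay constant. We do not keep track of the combinatorics. We consider instead the exterior of an explicit family of isometric spheres, and show that each of its boundary points has a neighborhood covered by finitely many translates of that exterior (Proposition~\ref{prop:key}). The translates may overlap. This keeps the limit set from entering as $t$ grows, and a continuity argument does the rest.

Following Ford domains along a path of groups is an idea of J\o rgensen~\cite{J}. Testing a function on pairs of vertices at distance two in a graph is borrowed from the theory of weakly peakless functions~\cite{BC}. The numerical input consists of values of elementary functions and the positivity of twelve explicit quartics.

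\section{Basic complex hyperbolic geometry}

We refer to~\cite{G} for background, and use the form $\langle Z,W\rangle=Z_1\overline W_3+Z_2\overline W_2+Z_3\overline W_1$. Fix $c>0$ and let $\infty=(1,0,0)$. The other points of the closed ball have lifts $(-\zeta,\sqrt{2c}\,\eta,1)$ with $\re\zeta\ge c|\eta|^2$. On $S^3$ we have $\zeta=c|\eta|^2+iv$, and $(\eta,v)$ are Heisenberg coordinates. Put
$$E(Z,W)=-\langle Z,W\rangle=\zeta_Z+\overline\zeta_W-2c\,\eta_Z\overline\eta_W .$$
For points of $S^3$ we have $\re E(Z,W)=c|\eta_Z-\eta_W|^2\ge0$, and
\begin{equation}\label{eq:cocycle}
E(Z,p')=E(Z,p)+E(p,p')-2c(\eta_Z-\eta_p)\overline{(\eta_{p'}-\eta_p)} .
\end{equation}

\begin{lem}\label{lem:balls}
Let $Z,p,p'\in S^3\setminus\{\infty\}$ and $E=E(p',p)$, and suppose $|E(Z,p')|\le R'$. Then
\begin{enumerate}
\item[(a)] $\im E(Z,p)\ge\im E-R'-2\sqrt{R'\re E}$.
\end{enumerate}
If also $|E(Z,p)|\le R$, then
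\begin{enumerate}
\item[(b)] $\re E\le(\sqrt R+\sqrt{R'})^2$;
\item[(c)] $\re(e^{-i\omega}E)\le2(R+R')\cos(\omega/2)$ for all $|\omega|\le\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from~\eqref{eq:cocycle}, and (b) is the triangle inequality in the $\eta$-plane. By~\eqref{eq:cocycle}, $E$ differs from $E(p',Z)+E(Z,p)$ by at most the real part of that sum. Since $\re(e^{-i\omega}f)+\re f\le2|f|\cos(\omega/2)$, we get (c).
\end{proof}

A null vector $p$ not proportional to $\infty$ defines the \emph{ball} $|\langle Z,p\rangle|\le|\langle Z,\infty\rangle|$, bounded by an isometric sphere. It has the form $|E(Z,p)|\le R_p$, and we call $R_p$ its \emph{size}. After applying an element of $U(2,1)$ that sends the vector $p$ to $\infty$, the new coordinates satisfy
\begin{equation}\label{eq:inv}
E'(Z,W)=\frac{R_p^2\,E(Z,W)}{E(Z,p)E(p,W)},\quad E'(Z,\infty)=\frac{R_p^2}{E(Z,p)},\quad \eta'_Z-\eta'_\infty=\frac{uR_p(\eta_Z-\eta_p)}{E(Z,p)},
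\end{equation}
for a constant $u$ of modulus one. For an antiholomorphic isometry the right hand sides are conjugated.

\section{The boundary parabolic family}\label{sec:family}

\subsection{Parameters}
Let $\psi=3t/2$, and define $\theta\in(0,\pi/2)$ by $\cos\psi\cos\theta=3/4$. Put
$$c=\cos\psi,\quad S=\sin\psi,\quad \alpha=\tfrac{\theta-\psi}2,\quad\beta=\tfrac{\theta+\psi}2,\quad s=\sqrt{16c^2-9},$$
$$w=\tfrac{1+is}2=2ce^{i\theta}-1=e^{2i\alpha}+e^{2i\beta}-1=|w|e^{i\gamma}.$$
With $\lambda=e^{it}$, $a=\sqrt{8c}\sin\beta$ and $d=\sqrt{8c}\sin\alpha$, the matrices of~\cite[\S4]{D} are
$$G_1=\begin{pmatrix}\lambda&a&-w\lambda^{-1/2}\\0&\overline\lambda^2&-a\overline\lambda\\0&0&\lambda\end{pmatrix},\quad
G_3=\begin{pmatrix}\lambda&0&0\\-d\overline\lambda&\overline\lambda^2&0\\-\overline w\lambda^{-1/2}&d&\lambda\end{pmatrix},\quad G_2=[G_3,G_1^{-1}].$$
Indeed $a^2=c+sS$ and $d^2=c-sS$. In this form they are analytic for $c>3/4$, and $d$ changes sign at $t=\pi/9$. By~\cite{D} and analyticity, $G_1G_2=G_2G_3$, and $\rho_t$ factors through the $(3,3,4)$ triangle group
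$$\Delta=\langle g_1,g_2\mid g_2^4,\ (g_1g_2)^3,\ (g_1^2g_2)^3\rangle .$$
The matrices $G_2$, $G_1G_2$, $G_1^2G_2$ have traces $1,0,0$, and a negative eigenvector of eigenvalue~$1$. We write $\Gamma_t$ for the image. Our starting point is the following.

\begin{thm}[Deraux~\cite{D}]\label{thm:D}
For small $|t|$, $\rho_t$ is discrete and faithful on $\Delta$, and is the holonomy of a uniformization of $M$. The Ford domain centered at $\infty$ is bounded by the isometric spheres of the $\langle G_1\rangle$-conjugates of $G_2^{\pm1}$ and $G_3^{\pm1}$, and is a fundamental domain for the cosets of $\langle G_1\rangle$.
\end{thm}

Until section~\ref{sec:stab} we assume $0<t\le\pi/9$, that is, $0<\psi\le30\dg$. We set
$$T=\tfrac1{2S},\quad R=\tfrac1{|w|}=2\cos\gamma,\quad r_0=2\sin\beta,\quad r_1=2\sin\alpha,$$
$$\nu=\gamma-\psi,\quad\mu=\gamma-2\psi,\quad\chi=\tfrac\pi2-\tfrac\theta2-\gamma,\quad H=c\sin2\gamma .$$
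As $\psi$ grows, $\theta,\alpha,\gamma,s,T$ decrease, while $\beta,R,cR,H$ increase. At $\psi=30\dg$ we have $\alpha=0$, $\beta=30\dg$, $\gamma=60\dg$, $s=\sqrt3$, $T=R=1$ and $H=3/4$. Moreover
$$|w|^2=4c^2-2,\quad r_0^2+r_1^2=1,\quad 2cr_0r_1=1-4S^2,\quad \sin(\tfrac\psi2-\chi)=Sr_1R .$$
Since $r_0^2|w|^2=\cos2\psi\,(1+s\tan\psi)\ge1$, and $\chi$ increases from $0$, we get
\begin{equation}\label{eq:bounds}
R\le r_0\le1,\qquad \chi\ge0,\qquad (\tfrac12-r_1R)\psi\le\chi\le\tfrac\psi2 .
\end{equation}

\subsection{The helix}
Let $\V=\Delta/\langle g_1\rangle$. We call its elements \emph{vertices}. Each one gives a null vector in the orbit of $\infty$, well defined up to a unit scalar. Define
$$z_{2k}=G_1^kG_2^{-1}\infty,\quad z_{2k-3}=G_1^kG_2\infty,\quad y_{2k}=G_1^kG_3^{-1}\infty,\quad y_{2k-1}=G_1^kG_3\infty .$$
We replace the matrices by their complex conjugates, which does not affect the theorems, and move the axis of $G_1$ to $\eta=0$. Then $G_1(\eta,v)=(e^{2i\psi}\eta,v+T)$, and
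\begin{equation}\label{eq:helix}
z_n=\Big(Tr_{n\bmod2}\,e^{in\psi},\ \frac{nT}2\Big),\qquad
y_n=\Big(TR\,e^{i((n+\frac12)\psi\pm\chi)},\ \frac{(2n+1)T}4\mp H\Big),
\end{equation}
with the upper signs for odd $n$. The ball of $z_n$ has size $1$, and that of $y_n$ has size $R$.

Replacing $\theta$ by $-\theta$ changes $(w,\alpha,\beta)$ into $(\overline w,-\beta,-\alpha)$. It gives the same configuration up to a screw motion, with indices shifted by one. Thus each identity below has a version for the \emph{other parity}.

For $Z\in S^3\setminus\{\infty\}$ put $F_n=E(Z,z_n)$ and $Y_n=\overline w_nE(Z,y_n)$, where $w_n=w$ for odd $n$ and $w_n=\overline w$ for even $n$. From~\eqref{eq:helix} one gets $E(z_{n+1},z_n)=e^{i\psi}$, $E(z_2,z_0)=\overline we^{i\psi}$, and
\begin{gather}
e^{i\psi}E(Z,G_1p)+e^{-i\psi}E(Z,G_1^{-1}p)=2cE(Z,p)+1,\label{eq:rec}\\
e^{i\beta}F_2-e^{-i\beta}F_0=2i(F_1\sin\beta+\sin\alpha),\label{eq:F}\\
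Y_n=F_{n+3}-w_nF_{n+2}+e^{i\psi}=F_{n-2}-w_nF_{n-1}+e^{-i\psi}.\label{eq:Y}
\end{gather}
The exact values of $E$ used below are obtained from these relations.

\subsection{Symmetries}
Let $\iota_0(\eta,v)=(\overline\eta,-v)$ and $\iota_k=G_1^k\iota_0$. The real reflection $\iota_k$ maps $z_n$ to $z_{2k-n}$ and $y_n$ to $y_{2k-1-n}$. The element $G_1G_2$ permutes $z_0,\infty,z_{-1}$ cyclically, and $G_1^2G_2$ permutes $z_0,\infty,z_1$ cyclically. This determines both elements, because neither triple lies in a complex line. Hence $\iota_0$ conjugates one to the other, and $\rho_t$ extends to a group $\widehat\Delta$ that contains $\Delta$ with index two and acts on $\V$.

Formula~\eqref{eq:helix} also holds for $-\psi$, where it describes $G_1^{-1}$ and the sequence $z_{-1-n}$, up to a screw motion. The same argument then shows that
\begin{equation}\label{eq:minus}
\rho_{-t}\ \text{is conjugate to the composition of $\rho_t$ with }(g_1,g_2)\mapsto(g_1^{-1},g_2^{-1}).
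\end{equation}

The element $\sigma=G_1G_2\iota_{-1}$ satisfies $\sigma^2=G_2^{-1}$. Put $q_k=G_1\sigma^{k-1}\infty$ for $k\in\mathbb Z/8$. The group relations give
$$(q_6,q_7,q_0,q_1,q_2,q_3,q_4)=(y_{-1},z_{-1},z_0,\infty,z_1,z_2,y_1).$$
We call the $\widehat\Delta$-images of this cyclically ordered set of eight vertices \emph{cells}, and the images of $\{q_0,q_4\}$ \emph{antipodal} pairs. The cells containing $\infty$ are
$$C_n=(y_n,z_n,z_{n+1},\infty,z_{n+2},z_{n+3},y_{n+2},u_n),\qquad n\in\mathbb Z,$$
where $u_n$ denotes the antipode of $\infty$.

To \emph{view} the configuration from a vertex is to send that vertex to $\infty$ by an element of $\widehat\Delta$. Let $b$ be the vertex that is $z_{-1}$ in the second row of Table~\ref{tab:views}, and put $q_6'=\iota_1q_6$, $b'=\iota_1b$. The fourth row defines a vertex $x$. The remaining entries are read off from the cyclic order of the cells, using $G_1$ and the $\iota_k$.

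\begin{table}[htbp]
$\begin{array}{c|cccccccc}
\text{view from}&q_0&q_1&q_3&q_4&q_6&q_6'&b&b'\\\hline
q_1&z_0&\infty&z_2&y_1&y_{-1}&y_2&&\\
q_0&\infty&z_3&y_3&&z_1&y_5&z_{-1}&\\
q_3&y_1&z_1&\infty&z_3&y_3&z_{-1}&G_1^2x&z_{-3}\\
q_6&z_0&y_{-1}&y_{-3}&z_{-3}&\infty&x&y_0&\\
q_6'&y_{-1}&y_1&z_2&&G_1x&\infty&&\\
b&z_0&&x&&y_{-1}&&\infty&
\end{array}$
\medskip
\caption{The same vertices in six views.}\label{tab:views}
\end{table}

\section{Combinatorics of the isometric spheres}\label{sec:comb}

\subsection{Statement of the covering property}
Let $\G_0$ be the graph on $\V$ that joins any two non-antipodal vertices of a cell. The neighbors of $\infty$ are the $z_n$ and the $y_n$. Among these, $z_n$ is adjacent to $z_{n\pm1},z_{n\pm2}$, and $y_n$ is adjacent to $y_{n\pm2},z_{n-2},z_n,z_{n+1},z_{n+3}$. Let $\G$ be obtained by adding the orbit of the edge $\{q_6,q_6'\}$. The new neighbors of $\infty$ are the $G_1^kx$ and the $\iota_kx$.

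For a point $Z$ of the closed ball, with a chosen lift, put $h_Z(p)=|\langle Z,p\rangle|$. A vertex $p$ is a \emph{local minimum} if $0<h_Z(p)\le h_Z(p')$ for all its neighbors $p'$. The graph is $\G$ unless otherwise stated. If $Z\neq p$, then $h_Z$ tends to infinity on the neighbors of $p$, locally uniformly in $(t,Z)$.

\begin{prop}\label{prop:key}
Let $0<t_0\le\pi/9$ and $Z_0\in S^3$, and suppose that $\infty$ is a local minimum at $(t_0,Z_0)$. Then some finite set of vertices contains a local minimum for every $(t,Z)$ near $(t_0,Z_0)$.
\end{prop}

The proof occupies this section and the next, in which always $Z\in S^3$. Call a pair of vertices \emph{blocked} if, whenever one of them is a local minimum of some $h_Z$, that function is strictly larger at the other. For example, two neighbors of $\infty$ with disjoint balls form a blocked pair. Call the pairs in the orbit of $\{b,q_6'\}$ \emph{exceptional}. In this section we prove the following.

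\begin{prop}\label{prop:two}
A pair at distance two in $\G_0$ is blocked, even for local minima of $\G_0$, unless it is an edge of $\G$ and $\psi>12\dg$, or it is exceptional and $\psi>28\dg$.
\end{prop}

Viewed from a common neighbor, the pair is $(z_k,z_{k+n})$, $(z_k,y_{k+n})$ or $(y_k,y_{k+n})$ with $n\ge0$. We call these types $zz_n$, $zy_n$, $yy_n$; each has two parities. The types $zz_1,zz_2,zy_0,zy_2,yy_2$ are edges. By Table~\ref{tab:views}, type $yy_1$ becomes $zz_4$ in another view (see $\{q_1,b\}$), and $zy_4$ becomes $yy_3$ (see $\{q_6,q_6'\}$). Likewise $(z_k,z_{k+5})$ has type $yy_4$ when viewed from $y_{k+2}$.

\subsection{Antipodal pairs}
These include the types $zz_3$ and $zy_1$. Let $o$ be the fixed point of $G_1\sigma G_1^{-1}$ in $\HC$, with $\langle o,o\rangle=-1$. After a common rescaling and a choice of phases, $q_k=o+e_k$ with unit vectors $e_k\perp o$, and $e_{k+4}=-e_k$. The numbers $|\langle q_j,q_k\rangle|$ for $|j-k|=1,2,3,4$ are proportional to $1,1,|w|,2c$, and the last one equals~$2$. So $g=\langle e_j,e_k\rangle$ satisfies
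\begin{align*}
\re g&=1-\tfrac3{4c^2}\in[0,\tfrac14],&|g|^2&=1-\tfrac1{2c^2}&&\text{if }|j-k|=1,\\
\re g&=0,&|g|^2&=\tfrac1{c^2}-1&&\text{if }|j-k|=2 .
\end{align*}
Write $Z=o+e$ with $|e|=1$, and let $l_k=\langle e,e_k\rangle$ for $0\le k\le3$. The Gram matrix of $e_0,\dots,e_3$ has rank at most two and trace $4$, and its square has trace $8$. Hence $\sum|l_k|^2=2$. Its real part has eigenvalues at least $1-\sqrt2/4$, so $\sum(\re l_k)^2>1/2$.

Suppose $q_0$ is a local minimum and $h_Z(q_4)\le h_Z(q_0)$. Then $\re l_0\le0$, and $|1\pm l_k|\ge|1-l_0|$ gives $2|\re l_k|+2|\re l_0|\le|l_k|^2\le1$ for $k=1,2,3$. So the four numbers $|\re l_k|$ are at most $1/2$ and have sum at most $1$. This contradicts $\sum(\re l_k)^2>1/2$.

We note for later use that the relation $q_1+q_5=q_2+q_6$ gives
\begin{equation}\label{eq:u}
R_{u_n}=\frac1{2c},\qquad E(u_{-3},z_{-1})=\frac{\overline w}{2c},\qquad E(u_{-1},z_{-1})=\frac{e^{2i\psi}}{2c}.
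\end{equation}

\subsection{The types $zz_4$, $yy_4$, $zy_3$ and $yy_5$}
Suppose such a pair is not blocked. Then for some $Z$ and some $0<m\le1=h_Z(\infty)$, we have $h_Z\le m$ on the pair and $h_Z\ge m$ on its common neighbors. We use the inequality $|AF+B|^2\ge A^2|F|^2+B^2$, valid when $A,B,\re F\ge0$.

For $zz_4$ and $yy_4$, it turns~\eqref{eq:rec} into $4\ge4c^2+1$. For the other two types, \eqref{eq:F} and~\eqref{eq:Y} give
\begin{align*}
e^{-i\alpha}Y_2+\overline we^{i\alpha}F_{-1}&=A_\alpha F_0+A_\beta,&A_\phi&=\cos\phi+s\sin\phi,\\
we^{-i\alpha}Y_2-\overline we^{i\alpha}Y_{-3}&=2i(B_\alpha F_0+B_\beta),&B_\phi&=\tfrac s2\cos\phi+(|w|^2-\tfrac12)\sin\phi .
\end{align*}
The other parity exchanges the two coefficients on the right, up to a common sign. The second identity is impossible, because $B_\alpha^2+B_\beta^2\ge7s^2/16>|w|^2$. The first gives $(1+|w|)^2\ge A_\alpha^2+A_\beta^2=1+3|w|^2$.

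In the surviving cases we must have $\psi=30\dg$, $m=1$, and $E(Z,p)=\pm i$ for the middle vertex $p$. Then $\eta_Z=\eta_p$. By~\eqref{eq:cocycle} and~\eqref{eq:Y}, the values of $h_Z$ on the pair are $|i+\xi|$ and $|i+\overline\xi|$ for some $\xi$ of modulus one. Their squares add up to $4$, a contradiction.

\subsection{The type $yy_3$}
Consider $(y_{-1},y_2)$, which has common neighbors $\infty,z_0,z_2$. It is blocked as soon as
$$Q=\tfrac12(|Y_{-1}|^2+|Y_2|^2)-\tfrac k2(|F_0|^2+|F_2|^2)-(1-k)$$
is positive on $S^3$ for some $k\in[0,1]$. This Hermitian form is real with respect to $\iota_1$. By Finsler's lemma, if it is positive on the real null vectors, then adding a suitable real multiple of $\langle Z,Z\rangle$ makes it positive definite. So it suffices to check positivity on the circle fixed by $\iota_1$. At the point $\eta=\eta_{z_1}+Xe^{i\psi}/2c$ of that circle,
$$Q=\Big(\frac14-\frac{2+k}{16c^2}\Big)X^4-\Big(A-\frac{(1+k)B}{2c}\Big)X^3+\frac{3(1-k)}2X^2-(4cB-2kA)X+4c^2-1,$$
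where $(A,B)=(\cos\alpha,\cos\beta)$. For the other parity, $(A,B)=(\cos\beta,\cos\alpha)$. In both cases $A^2+B^2=7/4$. The function $Q$ is affine in $(A,B)$, and its second derivative with respect to $1/c$ is at most $24+8|X|-\frac{11}{32}X^4<35$ when $k\ge3/4$.

For the other parity take $k=3/4$. The point $(A,B)$ lies in the triangle with vertices $(\frac{\sqrt{14}}4,\frac{\sqrt{14}}4)$, $(\frac{\sqrt3}2,1)$, $(0.871,1)$. At these vertices the minimum of the quartic exceeds $0.12$, $0.18$, $0.17$ for $c=1$, and exceeds $0.17$ for $c=\sqrt3/2$. Linear interpolation in $1/c$ loses at most $\frac{35}8(\frac2{\sqrt3}-1)^2<0.11$. So $Q>0$ for all $\psi\le30\dg$.

The pair $(y_{-1},y_2)$ itself is an edge of $\G$, so we may assume $\psi\le12\dg$. Take $k=1$. Now $c\ge0.978$, and $(A,B)$ lies in the triangle with vertices $(\frac{\sqrt{14}}4,\frac{\sqrt{14}}4)$, $(0.970,0.899)$, $(0.972,0.899)$. For $c=1$ and for $c=0.978$ the minima exceed $0.25$, $0.06$, $0.05$, and interpolation loses less than $0.003$. In both cases the leading coefficient is positive, which takes care of the point $\infty$.

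\subsection{Disjoint balls}\label{sec:tails}
There remain $zz_n$ and $yy_n$ for $n\ge6$, and $zy_n$ for $n\ge5$. We show with Lemma~\ref{lem:balls} that the two balls are disjoint.

Call $z_n$ \emph{inner} if $n$ is odd, and call all other neighbors of $\infty$ \emph{outer}. The \emph{angle} $\vartheta_p\in\mathbb R$ of a neighbor is the exponent in~\eqref{eq:helix}, not reduced modulo $2\pi$. Its \emph{lag} is $|T\vartheta_p/2\psi-v_p|$; this is $0$ for $z_n$ and at most $T$ for $y_n$. Order a pair so that $\vartheta=\vartheta_{p'}-\vartheta_p\ge0$, and put $V=v_{p'}-v_p$ and $K=2c|\eta_p\eta_{p'}|$. Then
\begin{equation}\label{eq:E}
E=E(p',p)=c(|\eta_p|-|\eta_{p'}|)^2+K(1-e^{i\vartheta})+iV .
\end{equation}

\begin{lem}\label{lem:far}
Suppose that $K\ge\sqrt3$, and that the two lags add up to at most $jT$, where $j\le3$.
\begin{enumerate}
\item[(a)] If $\pi\le\vartheta\le4\pi/3$, then $\re E+\im E\ge2\sqrt3+V$ and $V\ge3-j$.
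\item[(b)] If $\vartheta\ge4\pi/3$ and $K/T^2$ is at most $2$, $2.05$ or $2.5$, then $\im E+j$ is at least $5.26$, $5.2$ or $4.8$ respectively.
\end{enumerate}
\end{lem}

\begin{proof}
We have $T\ge1$ and $V\ge3\vartheta T^2/\pi-jT$, which gives (a). On $[4\pi/3,2\pi]$ we have $3\vartheta/\pi-\sqrt3\sin\vartheta\ge5.5$. For $\vartheta\ge2\pi$, minimize $3\vartheta/\pi-KT^{-2}\sin\vartheta$.
\end{proof}

\emph{Outer pairs.} Here $\sqrt3\le2cT^2R^2\le K\le2T^2$, $j\le2$ and $V\ge2$. If $\vartheta\ge\pi$, apply Lemma~\ref{lem:far}, and Lemma~\ref{lem:balls}(c) with $\omega=\pi/4$ or $\pi/2$. For the type $zy_5$ we have $E(y_5,z_0)=e^{2i\psi}(4c-i(S+cs))$. Since $cs\ge3S$, this gives $\re(e^{-i\psi}E)\ge4$, which suffices. In the remaining cases $6\psi\le\vartheta\le\pi$, so
$$\re(e^{-i\psi}E)\ge K(c-\cos5\psi)+VS\ge\cos2\psi+\tfrac32+\tfrac1{2\cos2\psi}+VS>2.91+VS .$$
Always $VS\ge1$, and $VS\ge3/2$ unless both vertices are $y$'s. This suffices, because $4R\cos(\psi/2)<3.87$.

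\emph{Pairs with an inner vertex.} If both are inner, then $\im E\ge3\im E(z_1,z_{-1})=3\im(we^{i\psi})\ge3>2\sqrt2$. Here we used $\re(we^{i\psi})=cr_1^2\le(|w|^2-1)/2$. Next, $E(y_4,z_{-1})=e^{2i\psi}(4c+i(cs-S))$ gives $\re(e^{-3i\psi}E)\ge2+2c^2>4\cos(3\psi/2)$.

All other pairs, except $(z_{-1},y_5)$, have $\vartheta\ge7\psi$, $V\ge3.5T$ and $K\le T^2-1$. If $T\le2.85$ or $\vartheta\ge\pi$, then $\im E\ge V-K>2\sqrt2$. Otherwise $\psi<10.11\dg$, and $\re E\ge K(1-\cos7\psi)\ge5.4K/T^2$. This exceeds $4.7$ if the outer vertex is a $z$. If it is a $y$, it exceeds $3.8>2(1+R)$. So Lemma~\ref{lem:balls}(b) applies.

\emph{The exceptional pair.} We have $E(y_5,z_{-1})=e^{2i\psi}(4c-2iS-2ce^{-2i\nu})=E_1+iE_2$, with
\begin{equation}\label{eq:exc}
E_1=4c^3-2c\cos2\mu,\qquad E_2=3S+\sin3\psi+2c\sin2\mu .
\end{equation}
If $\psi\le20\dg$, then $\nu>45\dg$, and $\omega=2\psi$ works. On $[20\dg,28\dg]$ the function $E_2$ decreases, because $d\mu/d\psi\le-2$ and $2\mu<52.4\dg$. At $28\dg$ we have $E_2>2.756>\sqrt2(1+R)$. So $\omega=\pi/2$ works on that interval. This proves Proposition~\ref{prop:two}.

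\section{The additional spheres}

In this section $12\dg\le\psi\le30\dg$, until the final proof. We split this range at the six values in Table~\ref{tab:data}. Numerical bounds on each piece are obtained by substituting endpoint values of monotone quantities.

\subsection{The position of $x$}
Apply~\eqref{eq:rec} to $z_{-1},z_1,z_3$ in the view from $q_3$, and pass to the view from $q_6$ by the conjugate of~\eqref{eq:inv}. We find $h_Z(x)=|N(Z)|$, where
$$N(Z)=2ce^{-i\psi}Y_{-1}+Y_{-3}-e^{-2i\psi}F_{-3}=L\,E(Z,x),\qquad L=\overline w(2-e^{2i\nu}).$$
So the ball of $x$ has size $1/|L|\le1/\sqrt3$, and $R|L|=(1+8\sin^2\nu)^{1/2}$ is decreasing. Put
$$\varpi=\arg(2-e^{-2i\nu}),\qquad\omega_0=-\arg L=\gamma+\varpi,\qquad\varphi=90\dg+\beta-\omega_0 .$$

\begin{table}[htbp]
$\begin{array}{c|cccccc}
\psi&12\dg&16\dg&20\dg&25\dg&28\dg&30\dg\\\hline
\alpha&13.968\dg&11.359\dg&8.524\dg&4.577\dg&1.925\dg&0\\
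\gamma&68.290\dg&67.423\dg&66.175\dg&63.834\dg&61.784\dg&60\dg\\
\varpi&21.17\dg&23.69\dg&26.08\dg&28.67\dg&29.73\dg&30\dg\\
R&0.7398&0.7678&0.8079&0.8820&0.9456&1\\
|L|&3.456&3.160&2.813&2.309&1.971&1.732
\end{array}$
\medskip
\caption{Rounded values of some monotone functions of $\psi$.}\label{tab:data}
\end{table}

We get $88.5\dg\le\omega_0\le94.9\dg$ and $23.6\dg\le\varphi\le30.3\dg$. The coefficient of $\eta$ in $N$ gives
$$\eta_x=\eta_{y_{-1}}+\frac{me^{i\varphi}}{2c}(\eta_{y_{-3}}-\eta_{y_{-1}}),\qquad m^2=1+\frac{(|w|^2-1)r_1^2}{2|w|^2-1+2r_1^2},\quad 1\le m\le1.04 .$$
Together with $N(y_{-1})=e^{-i\psi}\overline w/w$, this yields
\begin{gather*}
\eta_x=\varrho\,TR\,e^{i(-\frac32\psi+\chi+\varepsilon)},\qquad \varrho e^{i\varepsilon}=e^{i\psi}-ime^{i\varphi}\tan\psi,\\
v_{y_{-1}}-v_x=mTR^2\cos(\varphi-\psi)-|L|^{-1}\sin(\psi+\gamma-\varpi).
\end{gather*}
Consequently
\begin{equation}\label{eq:x}
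1.06\le\varrho\le1.18,\qquad|\varepsilon|\le\psi/8,\qquad-0.58\le v_{y_{-1}}-v_x\le0.73\,T .
\end{equation}
We give $x$ the angle $-\frac32\psi+\chi+\varepsilon$, and extend this equivariantly to the new neighbors. Their lag is then at most $1.3\,T$. For $\psi\ge28\dg$ the same formulas give $89.7\dg\le\omega_0\le91.8\dg$ and $|\varepsilon|\le0.62\dg$. We shall need the values
\begin{equation}\label{eq:N}
\begin{aligned}
N(y_0)&=4c^2e^{-i\psi}+2e^{i\psi}-2cR\,e^{i\mu},&N(z_{-2})&=4c^3-iS|w|^2,\\
N(y_{-2})&=4c^2e^{-i\psi}+2c+R\,e^{i(\gamma+\psi)},&N(z_1)&=8c^3-4c+\overline w(2e^{i\psi}+e^{-i\psi}),\\
N(y_{-4})&=e^{-i\psi}(8c^2-1+\overline w),&\re N(z_3)&=4c^3|w|^2+4c^2sS .
\end{aligned}
\end{equation}

\subsection{Pairs involving $x$}

\begin{prop}\label{prop:x}
A pair at distance two in $\G$ is blocked, or exceptional, or in the orbit of $\{b,b'\}$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:two} we need only consider $\{x,p\}$, where $p$ is a neighbor of $\infty$ at distance at least three from $x$ in $\G_0$. Now $x$ is $\G_0$-adjacent to $z_0,y_{-1},y_{-3}$, and $\{x,z_{-7}\}$ is in the orbit of $\{b,b'\}$. This leaves the five cases below. They use the inequalities of Table~\ref{tab:ineq}, in which
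$$A_1=1.06\,cR\,\frac{\sin^2((\frac{39}{16}-r_1R)\psi)}{S^2},\qquad A_2=1.06^2cR\,\frac{\sin^2((\frac{15}8-r_1R)\psi)}{S^2},$$
$$A_3=\tfrac s2(10c+4\cos3\psi+\cos5\psi)-S-\tfrac12\sin5\psi .$$
In $A_1$ and $A_2$ we take $cR$ and the decreasing function $r_1R$ at the left endpoint, and then $\psi$ at the right endpoint.

\begin{table}[htbp]
\footnotesize
$\begin{array}{cl|ccccc}
&&12\dg\text{--}16\dg&16\dg\text{--}20\dg&20\dg\text{--}25\dg&25\dg\text{--}28\dg&28\dg\text{--}30\dg\\\hline
1&4c^3+2c-0.01>1.433(1+R|L|)&5.4/5.1&5.1/5.0&4.78/4.69&4.5/4.4&4.3/4.2\\
2&\re N(z_3)>1.433(1+|L|)&7.8/6.4&7.2/6.0&6.1/5.5&5.5/4.8&5.0/4.3\\
3&A_1>(1+(R|L|)^{-1/2})^2&3.04/2.70&3.07/2.77&3.01/2.90&3.12/3.01&3.17/3.10\\
4&r_0A_1>(1+|L|^{-1/2})^2&2.66/2.45&2.82/2.55&2.88/2.76&3.08/2.94&3.16/3.10\\
5&A_2>4/(R|L|)&1.80/1.65&1.92/1.77&2.04/1.97&2.28/2.15&2.47/2.31\\
6&A_3>2.902|L|&14/10.1&11/9.2&8.7/8.2&7.0/6.8&5.9/5.8\\
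7&2.24\,cR^2\cos(10\dg+\frac54\psi)>1&1.03/1&1.03/1&1.03/1&1.11/1&1.19/1
\end{array}$
\medskip
\caption{Each entry gives a lower bound for the left hand side and an upper bound for the right hand side.}\label{tab:ineq}
\end{table}

(i) \emph{$p=z_{-4}$.} This is the antipode of $y_{-3}$ in $C_{-5}$. In the view from $q_3$ the pair becomes $\{z_{-1},u_3\}$. By~\eqref{eq:rec} and~\eqref{eq:u},
$$\re\big(e^{-3i\psi}E(u_3,z_{-1})\big)=6c^2-2>2c^2+c\ge(2+\tfrac1c)\cos\tfrac{3\psi}2 .$$
So the two balls are disjoint. Since $\{\infty,u_3\}$ is blocked, so is our pair.

(ii) \emph{$p=y_{-2}$ or $y_{-4}$.} As $sS\le7/8$, both have $\re N(p)\ge4c^3+2c-0.01$. Use line~1 and Lemma~\ref{lem:balls}(c) with $\omega=\omega_0$, noting that $2\cos(\omega_0/2)<1.433$.

(iii) \emph{$p=z_n$ with $n$ odd, and $n\ge3$ or $n\le-9$.} Here $K\le1.18(T^2-1)$. Line~2 settles $n=3$. Replacing $n$ by $n+2$ increases $\re(e^{-i\omega_0}E)$ by at least $T\sin\omega_0-2SK>0$, which settles $n>3$. For $n\le-9$, \eqref{eq:x} gives $\im E\ge V-K\ge3.52T+0.43-1.18T^2$. This exceeds $2$ for $\psi\le16\dg$ and $2.7$ for $\psi\ge16\dg$, hence it exceeds $\sqrt2(1+1/|L|)$.

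(iv) \emph{$p=\iota_{-1}x$ or $\iota_{-2}x$.} Reflecting the formula for $N$ gives
$$L^2E(\iota_{-1}x,x)=\overline w\big(2ce^{-i\psi}N(y_{-2})+N(y_0)\big)-e^{-2i\psi}N(z_1),$$
whose imaginary part is $-A_3$. Use line~6 with $\omega=2\omega_0-90\dg\in[87\dg,100\dg]$. Passing to $\iota_{-2}x$ changes $\re(e^{-i\omega}E)$ by $T(2c\varrho^2R^2\sin(\omega+2\chi+2\varepsilon)-\sin\omega)$, which is positive by line~7.

(v) \emph{The other outer vertices.} These are the $y_n$ and the even $z_n$ with $n\ge3$ or $n\le-6$, the $G_1^kx$ with $|k|\ge2$, and the $\iota_kx$ with $k\ge1$ or $k\le-3$.

If $\vartheta\ge\pi$, use Lemma~\ref{lem:far} and $\omega=\pi/4$ or $\pi/2$. For $y_n$ and $z_n$ we have $j=2.3$ and $K\le2.05T^2$. For the new neighbors we have $j=2.6$ and $K\le2.5T^2$. The tightest inequality is $2\sqrt3+0.7>2\sqrt2\cos\frac\pi8\,(1+\frac1{\sqrt3})$.

If $\vartheta\le\pi$, use Lemma~\ref{lem:balls}(b). For $y_n$ and $z_n$ we have $\vartheta\ge4\psi+2\chi-|\varepsilon|$. By~\eqref{eq:bounds}, \eqref{eq:E} and~\eqref{eq:x}, $\re E$ is at least $RA_1$, respectively $r_0A_1$. For the new neighbors $\vartheta\ge3\psi+2\chi-2|\varepsilon|$, and $\re E\ge RA_2$. Lines 3, 4 and 5 finish the proof.
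\end{proof}

\begin{lem}\label{lem:bb}
If $b$ is a local minimum and $h_Z(b')\le h_Z(b)$, then $\psi=30\dg$, and $h_Z$ is constant on $\{b,b',q_0,q_3,q_6,q_6'\}$.
\end{lem}

\begin{proof}
We use the view from $q_1$. Transporting~\eqref{eq:rec} from the view from $q_0$ gives $h_Z(b)=|f|$ and $h_Z(b')=|f'|$, where
$$f=2ce^{-i\psi}Y_{-1}+F_0-e^{-i\psi},\qquad f'=2ce^{i\psi}Y_2+F_2-e^{i\psi}.$$
Eliminating $F_1$ with~\eqref{eq:F} and~\eqref{eq:Y}, we get $\overline Af-Af'=BF_2-\overline BF_0$, where
$$A=e^{i\psi}\sin\beta+2cwe^{-i\psi}\sin\alpha,\qquad B=2ce^{-i\psi}\overline A-A-2c|w|e^{i\beta}\sin\mu .$$
Let $\omega=45\dg+\nu/2$. Since $\re E'\ge0$ in~\eqref{eq:inv} and $\arg E(z_0,z_2)=\nu$, we can write $\arg(F_2/F_0)=2(\omega-\phi)$ with $0\le\phi\le90\dg$. Both $|F_0|$ and $|F_2|$ are at least $|f|\ge|f'|$. So the relation implies
\begin{equation}\label{eq:bb}
P_1\cos\phi+P_2\sin\phi\le|A|\le U:=\sin\beta+2c|w|\sin\alpha,
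\end{equation}
where $Be^{i\omega}=P_2-iP_1$. With $\kappa=45\dg-(\gamma+\psi)/2$, we have
\begin{align*}
P_1&=\sin\beta\,(\cos\kappa-2c\sin(\mu+\kappa))+2c|w|\big[\sin\alpha\,(\cos(\mu-\kappa)-2c\sin\kappa)+\sin\mu\cos(\alpha-\kappa)\big],\\
P_2&=\sin\beta\,(2c\cos(\mu+\kappa)-\sin\kappa)+2c|w|\big[\sin\alpha\,(2c\cos\kappa+\sin(\mu-\kappa))+\sin\mu\sin(\alpha-\kappa)\big].
\end{align*}
From $\sin2\kappa=cRr_1^2$ we get $0\le\kappa\le\alpha$ and $\sin\kappa<0.11$. From $\gamma\ge60\dg$ we get $\kappa\le\mu/4$. Also $\mu+\kappa<49.2\dg$, and therefore $P_2>U$. In radians $\mu<0.774$, and $\sin\alpha<0.2415$. Hence
$$\frac{P_1-U}{2c|w|}\ge\sin\mu\cos\alpha-\frac12\Big(\frac{5\mu}4+\frac{\mu^2}{32\sqrt3}\Big)-\frac{\mu+\mu^2}2\sin\alpha\ge(0.875-0.633-0.215)\mu .$$
So~\eqref{eq:bb} forces $\mu=0$, that is $\psi=30\dg$, together with $\phi=0$ and $|F_0|=|F_2|=|f|=|f'|$. This determines $Z$: we have $F_2=\overline F_0=e^{i\pi/3}/\sqrt3$ and $F_1=2/\sqrt3$. Then $Y_{-1}=Y_2=1/\sqrt3$.
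\end{proof}

\subsection{The exceptional pairs}

\begin{lem}\label{lem:exc}
Let $28\dg\le\psi\le30\dg$. Suppose that $h_Z(b)$ and $h_Z(q_6')$ are at most $h_Z(q_0)$, and that $h_Z(b)\le h_Z(q_6)$. Let $p$ be $b$ or $q_6'$. Then $h_Z(q_0)\le1.303\,h_Z(p)$, and every neighbor $p'$ of $p$ with $h_Z(p')\le h_Z(p)$ is equal or adjacent to $q_0$ or $q_3$.
\end{lem}

\begin{proof}
\emph{Step 1: the position of $Z$ viewed from $q_0$.} Let $\tau=\pi/6-\psi\le\pi/90$. Then $\alpha\le\tau$, and by concavity $1+1.64\tau\le|w|\le1+\sqrt3\tau$. Hence $R\le1-1.55\tau$, $\gamma\ge\pi/3+0.87\tau$ and $\mu\ge2.87\tau$. By~\eqref{eq:exc}, $E=E(y_5,z_{-1})$ satisfies $0.866\le E_1\le1.03$ and $E_2\ge2.5+7\tau$.

Put $F=F_{-1}$ and $f=E(Z,y_5)$, so that $|F|\le1$ and $|f|\le R$. Lemma~\ref{lem:balls}(c) gives $|F|+|f|\ge2.5/\sqrt2$, which proves the first claim. By~\eqref{eq:cocycle}, $F_1$ is within $3.89\tau$ of $F-i\im(we^{i\psi})$. So $|F|\le|F_1|$ implies
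$$\im F\le0.5+4.76\tau,\qquad n:=E_2-\im F\ge2+2.2\tau .$$
Let $\xi=\eta_{y_5}-\eta_{z_{-1}}$; its argument lies in $[6\psi-4\dg,6\psi]$. By~\eqref{eq:cocycle},
$$W:=2c(\eta_Z-\eta_{z_{-1}})\overline\xi=F+\overline E-f,\qquad W':=-2c(\eta_Z-\eta_{y_5})\overline\xi=f+E-F .$$
Here $|W|^2=4E_1\re F$, $|W'|^2=4E_1\re f$ and $\im W'=-\im W=n+\im f\ge1$. From $|F+\overline E|\le R+|W|$ we get $n^2\le R^2+4R\sqrt{E_1\re F}$. It follows that
$$\re F\ge0.545+6\tau,\qquad\im F\ge0.25,\qquad14\dg\le\arg F\le42.6\dg .$$

Write $\phi=-\arg W$, $\phi'=\arg W'$ and $\phi''=-\arg f$. Since $|W|\le\re(F+\overline E)$, the component of $f=F+\overline E-W$ along $e^{-i\phi/2}$ is at least $n\sin(\phi/2)$. So $\phi\le60\dg$. In the same way $1.5\sin(\phi'/2)\le|F|$, so $\phi'\le84\dg$. As $|W|\le2.03$, we get $\phi\ge29\dg$ and $\im f\le-0.24$. As $|W'|\ge1$, we get $\re f\ge0.242$. Thus $13.8\dg\le\phi''\le76\dg$. Finally
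$$\sin\phi'\ge\frac{2-\sin\phi''}{2.03\sqrt{\cos\phi''}},$$
which gives $\phi'\ge49\dg$ in all cases, and $\phi'\ge54.7\dg$ if $\phi''\le20\dg$. So $68\dg\le\phi'+\phi''\le160\dg$.

\emph{Step 2: the position of $Z$ viewed from $p$.} We apply~\eqref{eq:inv}, with the constant $u$ fixed by Table~\ref{tab:views}. Let $\eta$ be the new coordinate of $Z$, and let $\xi_0=\eta-\eta_{q_0}$ in the new view. In terms of the old coordinates,
$$\begin{array}{llll}
p=b:&q_0=z_0,&E(Z,q_0)=1/F,&\xi_0=-e^{i\psi}(\eta_Z-\eta_{z_{-1}})/F,\\[2pt]
p=q_6':&q_0=y_{-1},&E(Z,q_0)=R^2/\overline f,&\xi_0=-R\,e^{i(5\psi-3\gamma)}\,\overline{(\eta_Z-\eta_{y_5})}/\overline f .
\end{array}$$
For $p=b$, Step 1 gives $0.78\le|\xi_0|\le1.23$ and $-91\dg\le7\psi-287\dg\le\arg\xi_0\le-12\dg$. For $p=q_6'$, it gives $|\xi_0|^2\ge1.07\cos\phi''>1/4$ and $-16\dg\le\arg\xi_0\le154\dg-\phi'-\phi''\le86\dg$. In both cases
$$\re\eta\ge1,\qquad|\eta|\ge1.2,\qquad|E(Z,q_0)|\le1.303,\qquad\im E(Z,q_0)\le-0.24 .$$
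For the first of these when $p=b$, note that $Tr_0>1.03$ if $\psi\le29\dg$. For the second when $p=q_6'$, treat $\phi''\le45\dg$ and $\phi''\ge45\dg$ separately.

\emph{Step 3: the balls that can contain $Z$.} In the $\eta$-plane, the balls of the $z_n$ and $y_n$ project to discs of radius at most $1.075$. Their centers have modulus at most $0.072$ for inner vertices, and in $[1,1.07]$ for outer ones. The balls of the new neighbors project to discs of radius at most $0.817$, with centers of modulus in $[1.06,1.19]$. The outer $z_n$ and $y_n$ have angles within $1.83\dg$ of even multiples of $\psi$. The new neighbors have angles within $2.45\dg$ of odd multiples of $\psi$.

By Step 2, $\eta$ lies in no inner disc. Nor does it lie in a disc whose angle, modulo $360\dg$, is in the following range:
$$\begin{array}{l|cc}
&z_n,\ y_n&\text{new neighbors}\\\hline
p=b&[50\dg,260\dg]&[25\dg,278.5\dg]\\
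p=q_6'&[100\dg,306\dg]&[81.5\dg,278.5\dg]
\end{array}$$
Balls whose angle differs from that of $q_0$ by at least $240\dg$ are excluded by Lemmas~\ref{lem:far}(b) and~\ref{lem:balls}(c). Indeed $5.26-2>\sqrt2\,(1.303+1)$ and $5.2-2.3>\sqrt2\,(1.303+0.578)$.

Apart from vertices equal or adjacent to $q_0$ or $q_3$, this leaves $y_{-2},\iota_{-1}x$ if $p=b$, and $y_0,\iota_0x,\iota_{-1}x$ if $p=q_6'$.

For $y_{-2}$, we have $\im E(z_0,y_{-2})=-2H<-1.4$, and $\eta_{y_{-2}}-\eta_{z_0}$ has argument in $[-130\dg,-110\dg]$. So~\eqref{eq:cocycle} gives $\im E(Z,y_{-2})<-1.4$, and $Z$ is outside that ball.

For the other four vertices $p'$, Lemma~\ref{lem:balls}(a) would contradict $\im E(Z,q_0)\le-0.24$. Indeed $E(y_0,y_{-1})$ has real part less than $0.005$ and imaginary part greater than $1.8$. In the three remaining cases, by symmetry, $L\,E(p',q_0)$ is $N(z_{-2})$, $N(y_0)$ or $N(y_{-2})$. By~\eqref{eq:N} these have real part in $[2.598,4.6]$ and imaginary part in $[-0.71,0]$. So $|L|E(p',q_0)$ has imaginary part at least $2.59$ and real part at most $0.74$. It remains to note that $2.59-1-2\sqrt{0.74}>-0.24$.
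\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Write $h=h_{Z_0}$. It suffices to find a finite non-empty set $P$, on which $h>0$, with the following property: if $p$ minimizes $h$ on $P$, then every neighbor $p'$ of $p$ with $h(p')\le h(p)$ belongs to $P$. Indeed, for $(t,Z)$ near $(t_0,Z_0)$, a minimizer of $h_Z$ on $P$ is then a local minimum.

If $\psi\le12\dg$, let $P$ consist of $\infty$ and those of its $\G_0$-neighbors where $h=h(\infty)$. By Proposition~\ref{prop:two}, each $p\in P$ is a local minimum for $\G_0$, and $h$ is strictly larger at its $\G_0$-neighbors outside $P$. By the same proposition, $h$ is strictly larger at its other $\G$-neighbors.

If $\psi>12\dg$, let $P$ be the set of vertices within distance two of $\infty$ where $h\le h(\infty)$. Suppose $p\in P$ is at distance two. By Propositions~\ref{prop:two} and~\ref{prop:x}, there are two possibilities. Either $\{\infty,p\}$ is exceptional and $\psi>28\dg$; then Lemma~\ref{lem:exc} applies to $p$, because $q_0$ and $q_6$ are adjacent to both $b$ and $q_6'$. Or $(\infty,p)$ is a translate of $(b,b')$; then by Lemma~\ref{lem:bb} the image of Lemma~\ref{lem:exc} under $\iota_1$ applies to $p$.

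In both cases the vertices corresponding to $q_0$ and $q_3$ are adjacent to $\infty$. So $h(p)>0$, and the neighbors of $p$ where $h\le h(p)$ lie in $P$. The same is clear for the other elements of $P$. Finally $P$ is finite, since each element at distance two is adjacent to one of the finitely many neighbors of $\infty$ where $h\le1.303\,h(\infty)$.
\end{proof}

\section{Stability}\label{sec:stab}

Let $D_t\subset S^3$ be the set of points $Z$ for which $\infty$ is a local minimum, and let $U_t$ be the open subset where all the inequalities are strict. Locally uniformly in $t>0$, $U_t$ contains a region $\{|\eta|>C\}$. Call $t>0$ \emph{good} if $\rho_t$ is discrete and faithful on $\Delta$, and $U_t$ contains no point of $\Gamma_t\infty$. Small $t$ are good by Theorem~\ref{thm:D}. That theorem also shows that $\langle g_1\rangle$ is its own centralizer in $\Delta$. For good $t$, the limit set $\Lim_t$ is the closure of $\Gamma_t\infty$, and $\Omega_t=S^3\setminus\Lim_t$.

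Goodness is a closed condition. For the condition on $U_t$ this is clear. For the other one, discrete faithful representations into a linear Lie group form a closed set, provided the finitely generated source has no non-trivial nilpotent normal subgroup~\cite{GM}.

\begin{lem}\label{lem:closed}
If $t\le\pi/9$ is good, then $D_t\subset\Omega_t$, and only finitely many vertices have their vector in any given bounded subset of $\mathbb C^3$.
\end{lem}

\begin{proof}
Suppose $Z\in D_t\cap\Lim_t$. The orbit $\Gamma_t\infty$ avoids all translates of $U_t$. By Proposition~\ref{prop:key}, its points near $Z$ therefore lie in a finite union $\mathcal A$ of spheres $\{h(p)=h(p')\}$. Choose one such orbit point, and a parabolic $g\in\Gamma_t$ fixing it. For any $q\in\Gamma_t\infty$ we have $g^kq\in\mathcal A$ for large $k$. The real Zariski closure of a forward orbit is invariant under $g^{-1}$, so $q\in\mathcal A$.

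On the other hand, $G_1$ fixes only $\infty$ in the closed ball, and its axis is the only proper totally geodesic submanifold that it preserves. The group $\Gamma_t$ preserves neither, so it is Zariski dense~\cite{CG}. This contradicts $\Gamma_t\infty\subset\mathcal A$.

Now let the vectors $\gamma_n\infty$ be bounded. Choose $k_n$ in a maximal compact subgroup so that $k_n\gamma_n$ fixes the point $\infty$. It is a Heisenberg similarity of bounded ratio. It conjugates $G_1$ to a screw motion with bounded translation length. Since $\Lim_t\setminus\{\infty\}\subset\{|\eta|\le C\}$, the axis of this screw motion is at bounded distance from every finite point of $k_n\Lim_t$. These sets meet a fixed bounded region. So the elements $\gamma_nG_1\gamma_n^{-1}$ are bounded, hence finite in number, and so are the cosets $\gamma_n\langle G_1\rangle$.
\end{proof}

The next statement is a case of the stability of geometrically finite groups, compare~\cite{S,W,GW}. We prove the form that we need by the covering argument of the Poincar\'e polyhedron theorem.

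\begin{lem}\label{lem:open}
If $t_0\le\pi/9$ is good, then so is every $t$ near $t_0$. Moreover, for $Z_0\in\Omega_{t_0}$ and $(t,Z)$ near $(t_0,Z_0)$, the function $h_Z$ has a positive minimum on $\V$, attained only in a fixed finite set.
\end{lem}

\begin{proof}
Let $\mathcal F$ be the Ford domain at $t_0$, that is, the set of $Z\ne\infty$ in the closed ball for which $\infty$ minimizes $h_Z$ on $\V$. By Lemma~\ref{lem:closed}, $\mathcal F$ misses $\Lim_{t_0}$, the balls of all vertices are locally finite away from $\Lim_{t_0}$, and they lie in a set $\{\re\zeta\le C\}$. This set is compact modulo $G_1$. So finitely many $G_1$-orbits of balls include all those that meet $\mathcal F$, and suffice to define $\mathcal F$. Let $\Sigma$ be the $\Delta$-invariant graph obtained by joining $\infty$ to the corresponding vertices. Let $\mathcal F_t$ be the set where $\infty$ is a local minimum for $\Sigma$. In this proof, adjacency refers to $\Sigma$.

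We claim that the following holds for $t$ near $t_0$. If $Z\in\mathcal F_t$, if $p$ is a neighbor of $\infty$ with $h_Z(p)=h_Z(\infty)$, and if $p'$ is a neighbor of $p$ with $h_Z(p')\le h_Z(p)$, then $p'$ is equal or adjacent to $\infty$. Otherwise take counterexamples with $t\to t_0$. Modulo $G_1$ and along a subsequence, $Z$ converges to a point of $\mathcal F$ and $p,p'$ are constant. Then the ball of $p'$ meets $\mathcal F$, which is a contradiction.

Thus the local minima of $h_Z$ fall into finite complete subgraphs, which we call clusters. On a cluster $h_Z$ is constant, and it is strictly larger at all other adjacent vertices. When $Z$ moves slightly, the minimizers within a cluster form a cluster. So the space $\mathcal X$ of pairs consisting of a point $Z\in\HC$ and a cluster of $h_Z$ is locally isometric to $\HC$.

The set $\mathcal F_t\cap\{\re\zeta\le C'\}$ is compact modulo $G_1$ for every $C'$. Hence clusters can be continued over hyperbolic balls of a uniform radius, and $\mathcal X\to\HC$ is a covering. The space $\mathcal X$ is the union of the translates of $\mathcal F_t\cap\HC$, which is connected, since $\mathcal F_t$ is stable under increasing $\re\zeta$. For each generator $g$ of $\Delta$, fix a path from a point high in $\mathcal F$ to a point high in $g\mathcal F$. At $t_0$ the global minimizers along this path lie in a finite set, and minimizing over that set lifts the path for $t$ near $t_0$. So $\mathcal X$ is connected.

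It follows that every $Z\in\HC$ has exactly one cluster. In particular, small horoballs at distinct vertices are disjoint. Hence $\rho_t$ is discrete and faithful, $h_Z$ attains its minimum, and the cluster is the set of global minimizers. A cluster at a point of $S^3$ persists at nearby interior points, so it too is the set of global minimizers.

For $Z_0\in\Omega_{t_0}$, the global minimizers at $(t_0,Z_0)$ form a finite set. Minimizing over it gives a cluster at all nearby $(t,Z)$. This proves the second assertion. Finally $D_{t_0}\subset\Omega_{t_0}$, so by compactness modulo $G_1$ the set $D_t$ contains no point of $\Gamma_t\infty$ when $t$ is near $t_0$.
\end{proof}

By connectedness, there is a $\delta>\pi/9$ such that every $t\in(0,\delta)$ is good. The proof of Lemma~\ref{lem:open} shows that the conclusions of Lemma~\ref{lem:closed} persist near $\pi/9$. So we may assume that both lemmas hold on $(0,\delta)$.

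\section{Topology of the manifold at infinity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I\subset(0,\delta)$ be a compact interval. By Lemma~\ref{lem:open}, the set $\mathcal O=\{(t,Z):t\in I,\ Z\in\Omega_t\}$ is open in $I\times S^3$. The same lemma shows that $\Delta$ acts properly on $\mathcal O$, since $\langle G_1\rangle$ acts properly on $S^3\setminus\{\infty\}$. The action is free. Indeed, every non-trivial torsion element is conjugate to a power of $G_2$, $G_1G_2$ or $G_1^2G_2$, and so has an isolated fixed point in the ball.

Hence $\Delta\backslash\mathcal O\to I$ is a submersion with fibers $\Gamma_t\backslash\Omega_t$. For large $C$, the vertex $\infty$ is the only minimizer on $\{|\eta|\ge C\}$. The quotient of that region by $G_1$ therefore embeds, as a product $I\times(S^1)^2\times[C,\infty)$. Its complement is relatively compact. By Ehresmann's theorem the submersion is a trivial bundle.

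So neither the fiber, nor the homomorphism from its fundamental group to $\Delta$, depends on $t\in(0,\delta)$. By~\eqref{eq:minus} the same holds on $(-\delta,0)$. Theorem~\ref{thm:D} identifies them near $t=0$, and the result follows.
\end{proof}

\section{Failure of discreteness}\label{sec:fail}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Let $\tau_k=\operatorname{tr}(G_3G_1^k)$, for the matrices displayed in section~\ref{sec:family}, and let $u=2\lambda+\overline\lambda^2$. Then
$$\tau_{-1}=1+2\cos3t+\overline w,\qquad\tau_0=u,\qquad\tau_1=\overline u,\qquad\tau_{k+3}=u\tau_{k+2}-\overline u\tau_{k+1}+\tau_k .$$
At $t=13\pi/108$ we have $u\approx2.58607+0.05217i$, and $\tau_2,\dots,\tau_6$ are approximately
$$2.3452-0.7715i,\quad2.0062-1.5508i,\quad1.8305-1.8405i,\quad2.0678-1.3205i,\quad2.7847-0.0027i .$$
An element of $SU(2,1)$ with trace $\tau$ is regular elliptic if and only if $|\tau|^4-8\re\tau^3+18|\tau|^2-27<0$, see~\cite[\S6.2]{G}. At $\tau_6$ this expression is less than $-0.03$. So $G_3G_1^6$ is regular elliptic for $t$ near $13\pi/108$.

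The function $\tau_6$ is analytic in $t$. It is not constant, since at $t=0$ it equals $3+15\overline w$. The traces of elements of finite order form a countable set. Hence, for all but countably many $t$ near $13\pi/108$, the element $G_3G_1^6$ is elliptic of infinite order, and $\Gamma_t$ is not discrete.
\end{proof}

\end{document}
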